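\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Vim}{V^{\mathrm{im}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newenvironment{pf}[1][Proof]{\par\noindent\textsc{#1. }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textsc{The Price of Unbeatable Imitation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duersch, Oechssler, and Schipper proved that ``imitate-the-best'' can be exploited without bound in a finite symmetric game exactly when relative payoffs contain a rock-paper-scissors cycle. We show that such a cycle defeats every imitation rule that is deterministic or has bounded recall. In contrast, a simple rule that remembers and randomizes has bounded expected loss in every finite symmetric game, without knowing the game. Our main result determines the optimal bound. With $n$ actions and payoff differences of at most one, it is of order $n^2$, even among rules that do not imitate. Over $T\geq n^6$ periods the optimal order is $n^{3/2}\sqrt{\min\{\log T,n\}}$. Among imitation rules it is $\min\{T,n^2\}$ for every $T$, up to a factor $\log n$ that disappears for $T\geq n^3$.\\

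\noindent\textbf{JEL-Classifications: } C72, C73, D83.
\end{abstract}

\newpage

\begin{quote}
\textit{``Those who cannot remember the past are condemned to repeat it.'' George Santayana}
\end{quote}

\section{Introduction}

A newcomer who faces an experienced rival in an unfamiliar game can protect himself by copying her whenever she earns more. Duersch, Oechssler, and Schipper (2010), henceforth DOS, found out exactly when this works. In a finite symmetric two-player game, the rule ``imitate-the-best'' falls behind by only a bounded amount against every opponent if and only if the relative payoffs contain no cycle of the rock-paper-scissors type. If there is such a cycle, the rival can operate a money pump.

This leaves two questions. Can one imitation rule avoid the money pump in \emph{all} finite symmetric games? And how much must the best rule concede to a rival who knows the game?

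We obtain three results. First, the obstacle found by DOS is not special to their rule. A cycle yields a money pump against every deterministic imitation rule, and against every randomized one that copies only from a bounded number of recent periods, even if the rule is tailored to the game.

Second, memory and randomization together remove the obstacle. The rule ``imitate-the-record'' follows imitate-the-best unless it is about to use an action that it has already seen lose. In that case it plays a maximin strategy of the game recorded so far. To illustrate, let the imitator start with $R$ in rock-paper-scissors,
\[
\begin{array}{c|rrr}
 & R & P & S\\ \hline
R & 0 & -1 & 1\\
P & 1 & 0 & -1\\
S & -1 & 1 & 0
\end{array}
\]
The opponent wins with $P$ and is copied, wins with $S$ and is copied, and wins with $R$. Now the imitator remembers that $R$ has lost before. He mixes uniformly, and her expected lead stays at $3$. With $n$ actions he loses at most $n(n-1)/2$ times the largest one-period payoff difference.

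Third, and this is our main result, no rule whatsoever can improve on the order $n^2$. We also determine how fast this loss can be extracted. Polynomially many periods suffice against any imitation rule. A rule that may try out unused actions can hold out for exponentially long, and we find its optimal loss up to a constant factor for every horizon $T\geq n^6$.

The difficulty in the lower bounds comes from symmetry. A player who reproduces the opponent's mixed action breaks even, so she cannot profit for long from any one secret. As in Aumann and Maschler (1995), using information gives it away. We construct games in which she can disclose of order $n^2$ secrets one after another and collect a constant for each, while any attempt to get ahead of her is just as costly.

In related work, Duersch, Oechssler, and Schipper (2014) characterize the games in which tit-for-tat is unbeatable, and Ueda (2023) treats games with more players. These results concern restricted classes of games. Some guarantees cover all games but grow with the horizon. The copycat strategy of Feldman, Kalai, and Tennenholtz (2010) loses $O(n\sqrt T)$ without seeing payoffs (see also Ablin and Cohen, 2025). Bandit algorithms lose $O(\sqrt{nT\log n})$ (Auer et al., 2002). With noisy payoffs and observed actions, Zhang (2026) obtains $O(\log^2T)$ with a constant that depends on the game.

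Closest to our question are Conitzer and Sandholm (2003), who introduced the criterion of bounded expected loss used here. They prove upper bounds for particular families of games, including a rock-paper-scissors family in which their learner copies the winner until the cycle is revealed and then mixes. Our bound $n(n-1)/2$ is an easy adaptation of the idea, found in their paper and in Brafman and Tennenholtz (2002), of charging losses to discoveries. To our knowledge, the bounded recall result, the lower bounds, and the rate $n^{3/2}\sqrt{\log T}$ are new.

Section~\ref{model} sets up the model and Section~\ref{simple} extends the characterization of DOS. Section~\ref{record} introduces imitate-the-record and states the main theorem, which is proved in Sections~\ref{upper} and~\ref{lower}. Section~\ref{discussion} concludes.

\section{Model}\label{model}

Let $(X,\pi)$ be a symmetric two-player game with $n=|X|\geq2$ actions, in which $x$ earns $\pi(x,y)$ against $y$. Relative payoffs are $\Delta(x,y)=\pi(x,y)-\pi(y,x)$, extended linearly to mixed actions, and $\hat\Delta=\max_{x,y}\Delta(x,y)$. Every skew-symmetric matrix $\Delta$ arises in this way, from $\pi=\Delta/2$. By the minimax theorem there is a \emph{maximin strategy}, that is, a mixed action $p$ with $\Delta(x,p)\leq0$ for all $x$.

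We say that $x$ \emph{beats} $y$ if $\Delta(x,y)>0$. A \emph{cycle} is a cyclically ordered list of actions each of which beats its predecessor. Following DOS, $\Delta$ is a \emph{generalized rock-paper-scissors game} if there is a nonempty set of actions in which every member is beaten by another member. As $X$ is finite, this is equivalent to the existence of a cycle.

In periods $t=0,1,\dots$ the opponent (she) chooses $x_t$ and the follower of a rule (he) simultaneously chooses $y_t$. Both actions and both payoffs are then observed. Her lead after $T$ periods is
\[
D(T)=\sum_{t=0}^{T-1}\Delta(x_t,y_t).
\]
She knows the game and his rule, and she may use any strategy.

\begin{defin}[Rules]
A \emph{rule} assigns to each observed history a mixed action $p_t$ from which $y_t$ is drawn. An \emph{imitation rule} starts from an arbitrarily given $y_0$ and afterwards chooses only actions that one of the players has used before. It has \emph{bounded recall} if, for some $\kappa$, it chooses only actions used in the last $\kappa$ periods.
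\end{defin}

\emph{Imitate-the-best} chooses $\tilde y_t$, where $\tilde y_t=x_{t-1}$ if $x_{t-1}$ beats $y_{t-1}$, and $\tilde y_t=y_{t-1}$ otherwise.

\begin{defin}[Money pump]
A rule is \emph{subject to a money pump} in a game if $\E D(T)$ is unbounded over horizons $T$, strategies of the opponent and, for an imitation rule, initial actions.
\end{defin}

For imitate-the-best this is equivalent to the definition of DOS. For randomized rules the expectation is needed: against uniform play in rock-paper-scissors, $D(T)$ is a random walk whatever the rule.

\begin{defin}[Optimal bound]
Let $V(n,T)=\inf\sup\E D(T)$, where the infimum is over rules on $n$ actions and the supremum is over games with $\hat\Delta\leq1$ and strategies of the opponent. Define $\Vim(n,T)$ in the same way for imitation rules, with the supremum also over $y_0$. In $V(n,\infty)$ and $\Vim(n,\infty)$ the supremum is also over $T$.
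\end{defin}

Clearly $V\leq\Vim$. We write $\log$ for the binary and $\ln$ for the natural logarithm.

\section{A Necessary and Sufficient Condition for Simple Imitation Rules}\label{simple}

The equivalence of (i) and (ii) below is Theorem~1 of DOS. The other two statements show that, among deterministic or bounded recall imitation rules, none succeeds in even one game in which imitate-the-best fails.

\begin{theo}\label{recall}
For a finite symmetric game the following are equivalent.
\begin{itemize}
\item[(i)] $\Delta$ is not a generalized rock-paper-scissors game.
\item[(ii)] Imitate-the-best is not subject to a money pump.
\item[(iii)] Some deterministic imitation rule is not subject to a money pump.
\item[(iv)] Some imitation rule with bounded recall is not subject to a money pump.
\end{itemize}
\end{theo}

\begin{pf}
Without a cycle, imitate-the-best never returns to an abandoned action, so $D(T)\leq(n-1)\hat\Delta$. Thus (i) implies (ii), which implies (iii) and (iv).

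Suppose (i) fails. Take a shortest cycle $a_1,\dots,a_\ell$, with indices modulo $\ell\geq3$ and $\beta_i=\Delta(a_{i+1},a_i)>0$. Non-neighbors on the cycle tie, since otherwise there would be a shorter cycle. Let $y_0=a_1$ and let the opponent stay on the cycle. Then any imitation rule stays on it as well. If the rule is deterministic, she predicts $y_t$ and beats it in every period, so (iii) fails.

Now consider a rule with recall $\kappa$. For a mixed action $p$ on the cycle put $e(p)=\max_i\Delta(a_i,p)$. This is nonnegative because $\Delta(p,p)=0$. We have
\[
\Delta(a_i,p)=\beta_{i-1}p(a_{i-1})-\beta_ip(a_{i+1}).
\]
So if $e(p)=0$, the support of $p$ is closed under $i\mapsto i+2$. It then meets $\{a_1,a_2\}$ and is not contained in $\{a_1,a_2\}$. By compactness there is $\alpha\in(0,1)$ such that $e(p)\leq\alpha$ implies both $\max\{p(a_1),p(a_2)\}\geq\alpha$ and $p(a_1)+p(a_2)<1$.

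Put $\theta_u=\alpha(\alpha^2/3)^{\kappa-u}$ for $u=0,\dots,\kappa$. Let $u_t$ be the number, capped at $\kappa$, of consecutive periods immediately before $t$ in which both players chose from $\{a_1,a_2\}$. We claim that after every history she can ensure that
\[
\Delta(x_t,y_t)+\theta_{u_{t+1}}-\theta_{u_t}
\]
has expectation at least $\theta_0$. Write $u=u_t$. If $e(p_t)>\theta_u$, a best reply on the cycle does this. Otherwise $e(p_t)\leq\alpha$, so $u<\kappa$ by bounded recall, and she plays some $a\in\{a_1,a_2\}$ with $p_t(a)\geq\alpha$. From $\Delta(p_t,p_t)=0$ we get $\Delta(a,p_t)\geq-\theta_u/\alpha$. With probability at least $\alpha$ the counter rises. The expectation is therefore at least
\[
-\theta_u/\alpha+\alpha\theta_{u+1}-\theta_u=2\theta_u/\alpha-\theta_u\geq\theta_0 .
\]
Summing over periods gives $\E D(T)\geq\theta_0T-\alpha$, so (iv) fails.
\end{pf}

\section{Imitation Without a Money Pump}\label{record}

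Call a pair $\{x,y\}$ \emph{recorded} at $t$ if it equals $\{x_s,y_s\}$ for some $s<t$. The \emph{recorded game} $\Delta_t$ agrees with $\Delta$ on recorded pairs and is zero elsewhere. It is skew-symmetric and known to the imitator.

\begin{defin}[Imitate-the-record]
In period $t\geq1$, play $\tilde y_t$ if no action beats it in $\Delta_t$. Otherwise play a maximin strategy of the restriction of $\Delta_t$ to the actions used so far.
\end{defin}

This imitation rule needs no knowledge of $X$, $\pi$, $\hat\Delta$, or the horizon.

\begin{theo}\label{universal}
In every finite symmetric game, against every opponent and for every $T$, imitate-the-record satisfies
\[
\E D(T)\leq\sum_{\{x,y\}}|\Delta(x,y)|\leq\binom n2\hat\Delta .
\]
It coincides with imitate-the-best unless $\Delta$ is a generalized rock-paper-scissors game.
\end{theo}

\begin{pf}
In every period $\Delta_t(x,p_t)\leq0$ for all $x\in X$, since the rows of unused actions are zero. Hence $\E\Delta_t(x_t,y_t)\leq0$. The difference $\Delta(x_t,y_t)-\Delta_t(x_t,y_t)$ vanishes except when a pair meets for the first time. Summing gives the bound.

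Suppose $t$ is the first period in which some $x$ beats $\tilde y_t$ in $\Delta_t$. In the sequence $y_0,\dots,y_{t-1},\tilde y_t$, each term equals or beats its predecessor. When $x$ met $\tilde y_t$, the imitator either was playing $x$ or adopted it next. So $x$ occurs in the sequence, and since $x$ beats the last term, there is a cycle.
\end{pf}

The bound charges the imitator once for every pair of actions, whereas in games without cycles he pays at most once for every action. One might expect a cleverer rule to close this gap. Our main theorem shows that none does.

\begin{theo}\label{main}
There is an absolute constant $c>0$ such that for all $n\geq2$ the following hold.
\begin{itemize}
\item[(a)] $cn^2\leq V(n,\infty)\leq\Vim(n,\infty)\leq\binom n2$.
\item[(b)] For all $T\geq1$,
\[
c\,\frac{\min\{T,n^2\}}{\log n}\leq\Vim(n,T)\leq\min\{T,n^2\},
\]
and $\Vim(n,T)\geq cn^2$ for $T\geq n^3$.
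\item[(c)] For all $T\geq n^6$,
\[
c\,n^{3/2}\sqrt{\min\{\log T,n\}}\leq V(n,T)\leq58\,n^{3/2}\sqrt{\min\{\log T,n\}} .
\]
A single rule meets this upper bound for all $T\geq2$ and coincides with imitate-the-best unless $\Delta$ is a generalized rock-paper-scissors game.
\end{itemize}
\end{theo}

The theorem rests on Propositions~\ref{upperprop}, \ref{imlower}, and~\ref{genlower} below. We combine them at the end of Section~\ref{lower}.

\section{An Upper Bound for Rules that Experiment}\label{upper}

In this section $\hat\Delta\leq1$. We use a regularized leader with logarithmic barriers, a method known from bandit problems (Abernethy, Hazan, and Rakhlin, 2008). Barriers are placed both on the probabilities and on the payoffs in an optimistically completed game. Zhang (2026) uses a similar joint objective to select a reference strategy. The point here is that the error terms can be charged to first meetings of pairs, so that they do not grow with the horizon.

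\begin{lem}\label{barrier}
Let $H\geq2$ and $\ln H\leq n$. There is a rule with $\E D(T)\leq14\,n^{3/2}\sqrt{\ln H}$ for all $T\leq H$, all games, and all opponents.
\end{lem}

\begin{pf}
Put $\theta=1/H$ and $\eta=\frac14\sqrt{(\ln H)/n}\leq\frac14$. Let $B_t(x,y)=-\Delta(x,y)$ if $x=y$ or the pair is recorded at $t$, and $B_t(x,y)=1$ otherwise. Then $B_t\geq B_{t+1}\geq-\Delta$. Define
\[
\sigma_{t,x}(p)=2\theta+B_t(x,p),\qquad
R_t(p)=-\sum_y\ln p(y)-\sum_x\ln\sigma_{t,x}(p),
\]
with $R_t(p)=\infty$ unless all arguments are positive. Thus $R_{t+1}\geq R_t$. Let $p^\circ$ put weight $1-\theta$ on a maximin strategy of $\Delta$ and weight $\theta$ on the uniform distribution. Then $p^\circ(y)\geq\theta/n$ and $\sigma_{t,x}(p^\circ)\geq\theta$. Since $\sigma_{t,x}\leq2$, we have $\min R_0\geq n\ln(n/2)$, and so
\begin{equation}\label{range}
R_t(p^\circ)-\min R_0\leq n\ln(2H^2)\leq3n\ln H .
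\end{equation}

The rule plays the mixed action $p_t$ that minimizes $F_t=R_t+\eta\sum_{s<t}\lambda_s$, where
\[
\lambda_t(p)=-B_t(x_t,p)+\xi_t\frac{p(y_t)}{p_t(y_t)},\qquad
\xi_t=\Delta(x_t,y_t)+B_t(x_t,y_t)\in[0,2].
\]
These quantities are known after period $t$. Given the past and $x_t$, the expectation of $\lambda_t(p)$ is $\Delta(x_t,p)$. Moreover, $\xi_t=0$ except at first meetings of distinct actions, so $\sum_t\xi_t\leq n(n-1)$.

Write $\sigma_t=\sigma_{t,x_t}(p_t)\in(0,2]$ and $\phi(u)=u-1-\ln u\geq0$. The minimizer $p_t$ lies in the relative interior of the domain of $F_t$. By the first-order condition, for $p$ in this domain,
\[
F_t(p)-F_t(p_t)=\sum_y\phi\Big(\frac{p(y)}{p_t(y)}\Big)+\sum_x\phi\Big(\frac{\sigma_{t,x}(p)}{\sigma_{t,x}(p_t)}\Big)\geq\phi(u)+\phi(v),
\]
where $u=p(y_t)/p_t(y_t)$ and $v=\sigma_{t,x_t}(p)/\sigma_t$. Also $\lambda_t(p)-\lambda_t(p_t)=\xi_t(u-1)-\sigma_t(v-1)$. For $|a|\leq\frac12$ we have $\phi(u)+a(u-1)\geq\ln(1+a)-a\geq-a^2$. As $F_{t+1}\geq F_t+\eta\lambda_t$, it follows that
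\[
\min F_{t+1}-\min F_t\geq\eta\lambda_t(p_t)-\eta^2(\xi_t^2+\sigma_t^2).
\]
Since $\lambda_t(p_t)=2\theta-\sigma_t+\xi_t$,
\[
\xi_t^2+\sigma_t^2\leq2\xi_t+2\sigma_t=4(\xi_t+\theta)-2\lambda_t(p_t).
\]
Sum over $t<T$, and use $\sum_{t<T}(\xi_t+\theta)\leq n^2$, $\min F_T\leq F_T(p^\circ)$, and (\ref{range}). This gives
\[
(1+2\eta)\sum_{t<T}\lambda_t(p_t)\leq\frac{3n\ln H}{\eta}+4\eta n^2+\sum_{t<T}\lambda_t(p^\circ).
\]
The left side has expectation $(1+2\eta)\E D(T)$. The last sum has expectation at most $\theta T\leq1$, and the other two terms add up to $13n^{3/2}\sqrt{\ln H}$.
\end{pf}

\begin{prop}\label{upperprop}
There is a rule with $\E D(T)\leq58\,n^{3/2}\sqrt{\min\{\log T,n\}}$ for all $T\geq2$, all games, and all opponents, which coincides with imitate-the-best in games without a cycle.
\end{prop}

\begin{pf}
Follow imitate-the-best until $\tilde y_t$ is beaten in $\Delta_t$. By the proof of Theorem~\ref{universal}, this never happens without a cycle. Up to that time no abandoned action is used again, so the loss is at most $n$. Then run the rule of Lemma~\ref{barrier} afresh on successive stretches of $H_q=2^{4^q}$ periods, for $q=0,1,\dots$ with $4^q\leq n$. After the last stretch, start imitate-the-record.

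Let $\mu=\min\{\log T,n\}$. Stretch $q$ costs at most $14n^{3/2}2^q$ in expectation and is reached before $T$ only if $2^q\leq2\sqrt\mu$. So the stretches cost at most $56n^{3/2}\sqrt\mu$ together. The final stage is reached only if $\log T\geq n/4$, and then it costs at most $n^2/2\leq n^{3/2}\sqrt\mu$.
\end{pf}

\section{Lower Bounds}\label{lower}

We draw a skew-symmetric $\Delta$ at random, set $\pi=\Delta/2$, and specify a strategy of the opponent for each realization. A lower bound on the overall expectation of $D(T)$ then holds for some realization. Entries that are neither specified nor implied by skew-symmetry are zero.

\subsection{A Game with Many Secrets}

Fix positive integers $N,M,d$ and $\delta\in(0,\frac1{16}]$. Let $\I$ be a family of nonempty subsets of $\{1,\dots,N\}$. Assume that for every $i\leq N$ there is a partition $\I_i\subseteq\I$ of $\{1,\dots,i\}$ into at most $d$ sets, one of which is $\{i\}$. The main example is the family of singletons, with $d=N$.

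The \emph{core actions} are $z$, $g_1,\dots,g_N$, $h_1,\dots,h_M$, and the elements of disjoint sets $L_I$, $I\in\I$, with $|L_I|=2|I|$. For every $I$ and $j\leq M$ a \emph{key} $l_{Ij}\in L_I$ is drawn uniformly and independently. Put
\[
\begin{array}{ll}
\Delta(g_i,z)=1 & \text{for all }i,\\
\Delta(z,y)=1/4 & \text{for all }y\in X\setminus\{z,g_1,\dots,g_N\},\\
\Delta(g_i,g_{i'})=2\delta & \text{for }i<i',\\
\Delta(l,g_i)=1/4 & \text{for }l\in L_I\text{ and }i\in I,\\
\Delta(h_j,l)=1 & \text{for }l\in L_I\setminus\{l_{Ij}\}.
\end{array}
\]
The opponent will mostly play $g_i$ and $h_j$. The key $l_{\{i\}j}$ beats this mixture, but guessing it is unprofitable. Once it is disclosed, she moves on to $g_{i+1}$ and uses disclosed keys to punish the earlier $g$'s. Passing from $h_j$ to $h_{j+1}$ renews all the secrets.

Formally, there are $NM$ \emph{steps} $(j,i)$, ordered lexicographically and initially all \emph{open}. We call $j$ the \emph{epoch} of the step. The \emph{current} step is the first open one. If it is $(j,i)$, she draws her action with probabilities proportional to the weights
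\[
w(g_i)=w(h_j)=1,\qquad w(z)=\delta,\qquad w(l_{Ij})=16\delta\quad(I\in\I_i).
\]
If no step is open, she plays a maximin strategy and so does not lose in expectation. Steps are closed, permanently, at the end of a period as follows.
\begin{itemize}
\item[(C1)] If $x_t=l_{\{i\}j}$, the current step is closed.
\item[(C2)] An action $l\in L_I$ is \emph{tested} for epoch $j'$ if $j'=j$ and $y_t=l$, or if $j'>j$ and $(x_t,y_t)=(l,h_{j'})$. A test closes the last open step in $\{j'\}\times I$, if there is one. If $l=l_{Ij'}$, it closes all of them.
\end{itemize}
Let $K_t$ be the number of steps closed by (C1) and (C2) in period $t$.

We shall use \emph{extensions} of this construction. An extension may add actions, and it may specify entries among the added actions and the $h_j$, using auxiliary random draws that are independent of the keys. The opponent may put weight on added actions, depending on the current step and the auxiliary draws, as long as her total weight $W$ is at most $4$. She may also close further steps, depending on the course of play and the auxiliary draws. We always fill up to $n$ actions with \emph{dummies}, which tie with everything except $z$.

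Call $l_{Ij'}$ \emph{hidden} if $\{j'\}\times I$ contains an open step. Let $\F_t$ consist of the history of play and of closings before $t$, the auxiliary draws, and all keys that are not hidden. Put
\[
G(y)=\E\Big[\sum_xw(x)\Delta(x,y)\,\Big|\,\F_t\Big],
\]
so that her expected relative payoff against $y$ is $G(y)/W$. The next lemma reduces the analysis of an extension to checking the $h_{j'}$ and the added actions.

\begin{lem}\label{core}
Consider a period with current step $(j,i)$. Let $\Gamma$ be an $\F_t$-measurable function on $X$ that is zero on the core actions. Suppose that
\begin{equation}\label{check}
G(y)\geq\frac\delta4+d\delta\cdot\mathbf 1\{y\in\{h_{j+1},\dots,h_M\}\}+\Gamma(y)
\end{equation}
for every $y$ in the support of $p_t$ that is an added action or one of $h_1,\dots,h_M$. Then
\[
\E[\Delta(x_t,y_t)\mid\F_t]\geq\E\Big[\frac\delta{32}+\frac{K_t}{128}+\frac{\Gamma(y_t)}W\,\Big|\,\F_t\Big].
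\]
\end{lem}

\begin{pf}
We first claim that, given $\F_t$, the hidden keys are independent, and each $l_{Ij'}$ is uniform on the actions in $L_I$ not yet tested for epoch $j'$. This follows by induction, because the events of a period depend on a hidden key in only two ways. She may draw $l_{\{i\}j}$. The probability of this does not depend on the value of the key, and the key then ceases to be hidden. Or a test occurs, after which the key either is no longer hidden or is known only to differ from the tested action.

While $l_{Ij'}$ is hidden, there have been fewer than $|I|$ tests of $L_I$ for epoch $j'$, since each closed a step. So at least $|I|+1$ candidates remain. A test therefore hits a hidden key with probability at most $1/(|I|+1)\leq\frac12$ and closes at most two steps in expectation.

Write $K(y)=\E[K_t\mid\F_t,y_t=y]$. As $W\leq4$, it suffices to show
\begin{equation}\label{target}
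G(y)\geq\delta/8+WK(y)/128+\Gamma(y).
\end{equation}
Rule (C1) contributes at most $16\delta$ to $WK(y)$. Rule (C2) contributes at most $2W\leq8$ if $y\in L_I$ with $l_{Ij}$ hidden, at most $32d\delta$ if $y=h_{j'}$ with $j'>j$, and nothing otherwise. Thus (\ref{check}) implies (\ref{target}) for the actions it covers. For the remaining actions we need $G(y)\geq\delta/4$, with an extra $1/16$ if $y\in L_I$ and $l_{Ij}$ is hidden.
\begin{itemize}
\item $G(z)\geq1-(W-1)/4\geq1/4$.
\item For $i'>i$ we have $G(g_{i'})=2\delta-\delta$. For $i'\leq i$, exactly one set in $\I_i$ contains $i'$, so $G(g_{i'})\geq4\delta-2\delta-\delta$.
\item For $l\in L_I$ we have $G(l)=\delta/4+\Pr(l\neq l_{Ij}\mid\F_t)-\frac14\mathbf 1\{i\in I\}$. If $l_{Ij}$ is hidden, this is at least $\delta/4+1/4$. Otherwise $i\notin I$, and it is at least $\delta/4$.
\end{itemize}
This proves (\ref{target}) in all cases.
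\end{pf}

\subsection{Imitation Rules}

An imitator cannot use $h_j$ before the opponent has shown it. Hence he cannot jump ahead to a later epoch, and the core actions suffice.

\begin{prop}\label{imlower}
If $n\geq1+N+M+2\sum_{I\in\I}|I|$, then for all $T$,
\[
\Vim(n,T)\geq\min\Big\{\frac T{512d},\frac{NM}{128}\Big\}.
\]
\end{prop}

\begin{pf}
Let $\delta=1/(16d)$, let $\Delta(h_j,h_{j'})=1$ for $j>j'$, and let $y_0=z$. Then $W\leq4$. In epoch $j$ the imitator cannot choose $h_{j'}$ with $j'>j$. For $j'<j$ we have $G(h_{j'})\geq1-16d\delta+\delta/4=\delta/4$, and $G=\delta/4$ at $h_j$ and at the dummies. So Lemma~\ref{core} applies with $\Gamma=0$. On every path, either a step is open in each of the $T$ periods or $\sum_{t<T}K_t=NM$. Hence $\E D(T)\geq\min\{\delta T/32,NM/128\}$.
\end{pf}

\subsection{Arbitrary Rules}

An arbitrary rule would defeat the previous game by playing $h_M$. We therefore let earlier $h$'s beat later ones. Each epoch now ends with the disclosure of a ``needle'' that punishes its $h_j$ from then on, and needles are expensive to find.

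\begin{prop}\label{genlower}
Let $N\geq10^6$, let $S$ and $m$ be positive integers with $Sm^2\leq N$, and let $n\geq211N$. Then $V(n,T)\geq NSm/20000$ for all $T\geq2^Sn^5$.
\end{prop}

We describe the extension and then prove the proposition from two lemmata. The case $m=1$, $S=N$ already gives the quadratic bound.

\medskip\noindent\emph{The game.} Let $\I$ be the family of singletons, so $d=N$. Put
\[
M=Sm,\quad k=100m^2,\quad\varepsilon=\frac{2m}k=\frac1{50m},\quad\delta=\frac1{10^6\,2^SN^3}.
\]
Write each epoch as $j=(s-1)m+r$ with $1\leq s\leq S$ and $1\leq r\leq m$, and call $s$ its \emph{phase}. We add \emph{blocks} $A_1,\dots,A_S$ of $k$ actions each, and a \emph{balancer} $\bar a$ for every action $a$ in a block. We also add \emph{pools} $E_0,\dots,E_m$ with $|E_r|=2b_r$, where $b_0=N$ and $b_r=\lceil N/m\rceil$ for $r\geq1$. Note that $b_r\geq S$. Before dummies, the number of actions is
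\[
1+3N+M+2Sk+2N+2m\lceil N/m\rceil\leq211N .
\]

The auxiliary draws are made phase by phase, independently across pools. An action in $E_r$ is \emph{live} in phase $s$ if it is none of $e_{1r},\dots,e_{s-1,r}$. The \emph{needle} $e_{sr}$ is uniform among the live actions of $E_r$, of which there are at least $b_r$. The other live actions are \emph{decoys}. Independently for each live $x$, the vector $(\Delta(a,x))_{a\in A_s}$ is uniform among the vectors in $\{-1,1\}^k$ whose average is
\[
\varepsilon\ \text{ if $x$ is a decoy},\qquad 0\ \text{ if $x=e_{sr}$ with $r\geq1$},\qquad-\varepsilon\ \text{ if $x=e_{s0}$}.
\]
The remaining new entries are
\[
\begin{array}{ll}
\Delta(h_j,h_{j'})=32N\delta & \text{for }j<j',\\
\Delta(x,h_{(s-1)m+r})=\varepsilon/2 & \text{for }1\leq r\leq m\text{ and }x\in E_r\text{ live in phase }s,\\
\Delta(\bar a,a')=\mathbf 1\{a=a'\}-1/k & \text{for }a,a'\text{ in the same block}.
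\end{array}
\]

\medskip\noindent\emph{The opponent.} Put $\rho=96N\delta/\varepsilon$ and $\Lambda=2^SM\rho$. In epoch $j=(s-1)m+r$ she adds weight $1/k$ on each action of $A_s$, weight $\rho$ on the needle $e_{s'r'}$ of each earlier epoch $(s'-1)m+r'$, and weight $2^{S-u}M\rho$ on $e_{u0}$ for each $u<s$. Her total weight on the pools is at most $\Lambda$. For $a$ in any block let
\[
v(a)=\sum_{x\in E_0\cup\dots\cup E_m}w(x)\Delta(x,a),
\]
and give the balancer $\bar a$ the weight $\Lambda-v(a)\in[0,2\Lambda]$. Since $\Lambda\leq4800\cdot2^SN^2\delta$ and $1+2Sk\leq201N$,
\[
3\leq W\leq3+17N\delta+(1+2Sk)\Lambda\leq4 .
\]

With each needle $e_{sr'}$, $0\leq r'\leq m$, we associate a \emph{search}. Unless it has already succeeded, the search \emph{runs} whenever the current epoch is $(s-1)m+r$ and either $r'=0$ or $r'\geq r$. A \emph{probe} is a period in which the search runs and $y_t$ is a live action of $E_{r'}$. The search \emph{succeeds} when its needle has been probed $m^2$ times. Its \emph{territory} consists of the $Nm$ steps of phase $s$ if $r'=0$, and of the $N$ steps of epoch $(s-1)m+r'$ otherwise. There is one further closing rule.
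\begin{itemize}
\item[(C3)] When a search succeeds, all steps in its territory are closed.
\end{itemize}

\begin{lem}\label{verify}
Inequality (\ref{check}) holds with $\Gamma(y)=\varepsilon/2$ if choosing $y$ probes a decoy, $\Gamma(y)=-\varepsilon$ if it probes a needle, and $\Gamma(y)=0$ otherwise.
\end{lem}

\begin{pf}
Let $j=(s-1)m+r$ be the current epoch. In every case the weight on $z$ contributes $\delta/4$. We bound the remaining contributions.

\emph{Case 1: $y=h_{j'}$.} The keys contribute at least $-16N\delta$, and exactly zero if $j'=j$. The action $h_j$ contributes $32N\delta$ if $j'>j$ and $-32N\delta$ if $j'<j$. The needles contribute a nonnegative amount, which is at least $\rho\varepsilon/2=48N\delta$ if $j'<j$. The total is nonnegative, and at least $16N\delta$ if $j'>j$.

\emph{Case 2: $y\in A_u$.} Let $v_u$ be the average of $v$ over $A_u$. The needles contribute $v(y)$ and the balancers $(\Lambda-v(y))-(\Lambda-v_u)$, for a total of $v_u$. If $u\geq s$, every needle she uses has average payoff zero against $A_u$, so $v_u=0$. If $u<s$, then $e_{u0}$ has average $\varepsilon$, needles of later phases have average $-\varepsilon$, and all other needles have average zero. Thus
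\[
v_u\geq\varepsilon M\rho\Big(2^{S-u}-\sum_{u'=u+1}^S2^{S-u'}-1\Big)=0 .
\]

\emph{Case 3: $y$ is a balancer or a dummy.} The total is zero, because balancers tie with the uniform mixture on $A_s$.

\emph{Case 4: $y$ is in a pool.} Only $A_s$ and $h_j$ contribute. The total is at least $\varepsilon/2$ for a decoy, $-\varepsilon$ for $e_{s0}$, $-\varepsilon/2$ for $e_{sr}$, and zero otherwise. The current step lies in the territories of the searches for $e_{s0}$ and $e_{sr}$. So neither has succeeded, both are running, and choosing one of these two needles is a probe.
\end{pf}

The next lemma compares a search with one in which there is nothing to find, as in the bandit lower bound of Auer et al.\ (2002).

\begin{lem}\label{search}
Let $Q$ be the number of probes before time $T$ in the search for $e_{sr}$, and let $P$ be the probability that this search succeeds before $T$. Then
\[
\E Q\geq\frac{b_rm^2}{20}\Big(P-\frac1{10}\Big).
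\]
\end{lem}

\begin{pf}
Condition on the draws of earlier phases. Attach to each live $x\in E_r$ a sequence $a_{x1},a_{x2},\dots$ of independent uniform elements of $A_s$. If the opponent's draw falls in $A_s$ during the $q$th probe of $x$, let her play $a_{xq}$. This does not change the law of play. Call $(a_{xq},\Delta(a_{xq},x))_{q\geq1}$ the \emph{tape} of $x$. Given the needle, the tapes are independent, and those of the decoys have a common law.

We claim that the first $m^2$ symbols of a needle tape and of a decoy tape are within total variation distance $1/20$. Given the elements $a_{xq}$, these symbols reveal at most $m^2$ draws without replacement from $k$ signs. The number of positive signs is $k/2+m$ for a decoy, and $k/2$ or $k/2-m$ for a needle. After equal previous draws, the two probabilities $f,f'$ of a positive sign lie in $[0.48,0.52]$ and differ by at most $2/(99m)$. The relative entropy of one draw is therefore at most $(f-f')^2/(f'(1-f'))\leq0.002/m^2$. By the chain rule and Pinsker's inequality, the distance is at most $\sqrt{0.001}<1/20$.

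From the start of phase $s$ until the search stops running, the opponent uses no live action of $E_r$, and her weights do not depend on the draws of phase $s$ for this pool. Play in earlier phases does not depend on these draws either. The draws of later phases affect no entry in a row that she uses. Hence, until the search stops, play is a function of the tape symbols read so far and of randomness that is independent of the needle and the tapes.

Apply the same function to decoy tapes for \emph{all} live actions of $E_r$, never declaring this search a success. The resulting auxiliary process is independent of $e_{sr}$. By the claim, the two processes can be coupled so that, with probability at least $19/20$, they agree until the search stops. During the first $b_rm^2/20$ probes of the auxiliary process, at most $b_r/20$ actions are probed $m^2$ times. The needle is among them with probability at most $1/20$. So the search succeeds with $Q\leq b_rm^2/20$ with probability at most $1/10$. Therefore $\Pr(Q>b_rm^2/20)\geq P-1/10$.
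\end{pf}

\begin{pf}[Proof of Proposition~\ref{genlower}]
We sum the inequality of Lemma~\ref{core} over the periods with an open step, taking $\Gamma$ from Lemma~\ref{verify}. A search has at most $m^2$ probes of its needle. Its probes thus contribute at least
\[
\frac\varepsilon8Q-\frac{9\varepsilon}8m^2\geq\frac\varepsilon8Q-\frac m{40}
\]
to $\sum_t\Gamma(y_t)/W$. If its territory has $\nu$ steps, then $b_rm\geq\nu$. By Lemma~\ref{search} and $Q\geq0$, the expected contribution is at least $\nu(P-1/10)/8000-m/40$. There are at most $2M$ searches, and the sizes of their territories add up to $2NM$.

Let $\tau$ be the number of periods before $T$ with an open step, and let $Z$ be the number of steps closed before $T$. Each of these steps is counted in some $K_t$ or lies in the territory of a successful search. Hence
\[
\E D(T)\geq\E\Big[\frac{\delta\tau}{32}+\frac Z{8000}\Big]-\frac{NM}{40000}-\frac{Mm}{20}.
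\]
On every path $\tau=T$ or $Z=NM$. Since $T\geq2^Sn^5\geq4000\cdot2^SN^5\geq NM/(250\delta)$, the bracket is always at least $NM/8000$. Finally $m\leq\sqrt N\leq N/1000$, so $\E D(T)\geq NM/20000$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
The upper bounds follow from Theorem~\ref{universal}, Proposition~\ref{upperprop}, and $D(T)\leq T$.

For the lower bounds, note first that $V(n,T)\geq\frac12$. Indeed, some action has probability at most $\frac12$ in period $0$, and we may let it beat all others by $1$. By making $c$ small we may therefore assume that $n$ is large.

For (b), apply Proposition~\ref{imlower} twice. The singletons with $N=M=d=\lfloor(n-1)/4\rfloor$ give $\Vim(n,T)\geq N^2/128$ for $T\geq n^3$. Next let $N=2^{d-1}$ and let $\I$ be the dyadic intervals in $\{1,\dots,N\}$. The binary expansion of $i-1$ splits $\{1,\dots,i-1\}$ into at most $d-1$ of them, and $\sum_I|I|=Nd$. Take $M=\lfloor n/2\rfloor$ and the largest $d$ with $1+N+2Nd\leq n/2$. Then $d\leq\log n$ and $N$ is of order $n/\log n$, which gives the bound for all $T$.

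For (c), apply Proposition~\ref{genlower} with
\[
N=\lfloor n/211\rfloor,\qquad S=\min\{N,\lfloor\log(T/n^5)\rfloor\},\qquad m=\lfloor\sqrt{N/S}\rfloor .
\]
Then $NSm\geq\frac12N^{3/2}\sqrt S$, and $T\geq n^6$ implies $S\geq\min\{N,\frac1{12}\log T\}$. The lower bound in (a) is the case of large $T$.
\end{pf}

\section{Summary and Discussion}\label{discussion}

Table~\ref{summary} collects the results. Rock-paper-scissors cycles mark the exact limit of imitation that is deterministic or forgetful. An imitator who remembers and randomizes escapes the money pump in every finite symmetric game. Over an infinite horizon, no rule has a worst-case guarantee that is better than his by more than a constant factor. The freedom to experiment does, however, buy time: it delays a loss of order $n^2$ from polynomially to exponentially many periods.

\begin{table}[h!]
\caption{Optimal worst-case loss with $n$ actions and $\hat\Delta\leq1$}\label{summary}
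\begin{center}
\footnotesize
\begin{tabular}{llll}\hline\hline
\textbf{Rules} & \textbf{Horizon} & \textbf{Order of the loss} & \textbf{Reference}\\ \hline
Deterministic imitation & infinite & unbounded if there is a cycle & Thm.~\ref{recall}\\
Bounded recall imitation & infinite & unbounded if there is a cycle & Thm.~\ref{recall}\\
All imitation rules & any $T$ & $\min\{T,n^2\}$, up to a factor $\log n$ & Thm.~\ref{main}(b)\\
All imitation rules & $n^3\leq T\leq\infty$ & $n^2$ & Thm.~\ref{main}(a),(b)\\
All rules & $n^6\leq T\leq\infty$ & $n^{3/2}\sqrt{\min\{\log T,n\}}$ & Thm.~\ref{main}(a),(c)\\ \hline
\end{tabular}
\end{center}
\end{table}

Some questions remain open. We have not determined the best constant in front of $n^2$, and our constant $c$ is very small. Nor have we determined the order of $V(n,T)$ for $T<n^6$, or whether the factor $\log n$ in Theorem~\ref{main}(b) is needed. The upper bounds use exact observation of payoffs and are confined to two players. Finally, the games behind the lower bounds are built for the purpose. It would be useful to know which economically natural games with cycles allow a loss of order $n$, as games without cycles do.

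\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abernethy, J., Hazan, E., and Rakhlin, A. (2008). Competing in the dark: An efficient algorithm for bandit linear optimization. \emph{Proceedings of COLT}.
\item Ablin, D. and Cohen, A. (2025). Playing Markov games without observing payoffs. arXiv:2509.00179.
\item Auer, P., Cesa-Bianchi, N., Freund, Y., and Schapire, R.~E. (2002). The nonstochastic multiarmed bandit problem. \emph{SIAM Journal on Computing} 32, 48--77.
\item Aumann, R.~J. and Maschler, M. (1995). \emph{Repeated Games with Incomplete Information}. MIT Press.
\item Brafman, R.~I. and Tennenholtz, M. (2002). R-max: A general polynomial time algorithm for near-optimal reinforcement learning. \emph{Journal of Machine Learning Research} 3, 213--231.
\item Conitzer, V. and Sandholm, T. (2003). BL-WoLF: A framework for loss-bounded learnability in zero-sum games. \emph{Proceedings of ICML}. arXiv:cs/0307006.
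\item Duersch, P., Oechssler, J., and Schipper, B.~C. (2010). Unbeatable imitation. arXiv:1003.4274. Revised version in \emph{Games and Economic Behavior} 76 (2012), 88--96.
\item Duersch, P., Oechssler, J., and Schipper, B.~C. (2014). When is tit-for-tat unbeatable? \emph{International Journal of Game Theory} 43, 25--36.
\item Feldman, M., Kalai, A., and Tennenholtz, M. (2010). Playing games without observing payoffs. \emph{Innovations in Computer Science}, 106--110.
\item Ueda, M. (2023). Unexploitable games and unbeatable strategies. \emph{IEEE Access} 11. arXiv:2211.02285.
\item Zhang, Y. (2026). Polylogarithmic Nash regret in matrix games with bandit feedback. arXiv:2609.34812.
\end{list}

\end{document}
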